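# Superfluid–droplet transition in a binary boson mixture on a ring: Phase boundary, yrast line and gap closing from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of a few bosons of two species on a ring shows a crossover from a homogeneous state to a droplet. We prove, from the contact Hamiltonian, that it becomes a quantum phase transition as the atom number $N$ grows at fixed coefficients of the extended Gross–Pitaevskii (eGP) equation. The linear instability of that equation is the phase boundary only up to a tricritical point, which we find in closed form. Beyond it the transition is of first order. The zero-angular-momentum gap closes at the boundary, exponentially in $N$ on the first-order part. We also determine the limiting yrast line, including a half-quantum branch missed by a single order parameter, and the droplet's rotational levels to leading order in $1/N$.

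## I. Introduction

When the mean-field energies of a Bose mixture nearly cancel, quantum fluctuations can bind a droplet [1,2]. In one dimension this prediction is supported by quantum Monte Carlo calculations [3].

Chergui *et al.* [4] diagonalized the Hamiltonian on a ring for up to twelve atoms. They found a peak forming in the pair correlations, an yrast line turning into a parabola, and a minimum in the lowest excitation with zero angular momentum. All three occur near the linear instability of the homogeneous eGP solution, which they took as the phase boundary. Ögren and Kavoulakis [5] then computed yrast states of the eGP equation with one order parameter. They found parameters at which homogeneous and localized solutions coexist, and gave the stability and saturation densities of a large ring. States with different windings in the two species are known in mean-field theories of repulsive mixtures [6] and of planar droplets [7].

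These works are numerical or assume an effective equation. Here we prove large-$N$ theorems for all three signatures of Ref. [4]. The eGP functional is that of Ref. [2], and the broad strategy for deriving it follows work on the two-component charged Bose gas [8,9]. The superfluid fraction that enters is Leggett's [10]. Our passage from large to small angular momenta parallels the use of concavity for the polaron mass [11].

Section II defines the model and states the variational principle. Section III gives the phase diagram, Sec. IV the rotational spectra and Sec. V the amplitude mode. Section VI summarizes. The variational principle is proved in the appendices.

## II. Model

There are $N/2$ bosons of each species, with angles $\theta_j$ and labels $\tau_j=\pm1$. With $\hbar$, the mass and the radius equal to one,
$$H=T+V_++V_-=-\frac12\sum_j\partial_j^2+\sum_{i<j}(g_++g_-\tau_i\tau_j)\,\delta(\theta_i-\theta_j).\tag{1}$$
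Here $g_\pm=(g\pm g_{AB})/2$, where $g$ and $g_{AB}$ are the intra- and inter-species couplings. We let $N\to\infty$ with
$$a=g_+n_0\ge0,\qquad b=g_-^{3/2}n_0^{1/2}/\pi>0,\qquad n_0=N/2\pi$$
fixed, so that $g_+=O(N^{-1})$ and $g_-\propto N^{-1/3}$. The instability found in Ref. [4] then reads $b>2a+\frac12$.

Let $E(L)$ be the lowest energy at angular momentum $L$, and $\rho=\sum_j\delta_{\theta_j}$ the atomic density. By the Perron–Frobenius theorem the ground state $\Psi_0$ is unique and positive, with energy $E_0=E(0)$. For Lipschitz $h$,
$$\langle h\Psi_0,(H-E_0)h\Psi_0\rangle=\tfrac12\langle|\nabla h|^2\rangle_0 .\tag{2}$$

A bar denotes the average over the ring, and $C,c$ denote positive constants independent of $N$. Call $\psi=(\psi_A,\psi_B)\in H^1$ *balanced* if $|\psi_A|=|\psi_B|$ and $\overline{|\psi|^2}=1$. Define
$$\mathcal E(\psi)=\tfrac12\overline{|\psi'|^2}+\tfrac a2\overline{|\psi|^4}-\tfrac{2b}3\overline{|\psi|^3},\qquad p(\psi)=\operatorname{Im}\overline{\psi^\dagger\psi'} .$$
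Let $e(\ell)$ be the infimum of $\mathcal E$ over balanced $\psi$ with $p=\ell$. A *profile* is a scalar $u\ge0$ with $\overline{u^2}=1$. A *minimizer* is a profile with $\mathcal E(u)=e(0)$.

**Proposition 1.** *Let $L/N\to\ell$. The parameters may depend on $N$, provided they converge to $(a,b)$.*

*(i) Let $\Psi_N$ be normalized states with angular momentum $L$ and $\langle H\rangle\le CN$. Along a subsequence there is a probability measure $P$ on balanced $\psi$ with $p(\psi)=\ell$ such that $\rho/N$ converges in law to $|\psi|^2d\theta/2\pi$ and*
$$\liminf\,\langle H\rangle/N\ge\int\mathcal E\,dP .$$
*The pair correlation $\rho^{(2)}(\theta)=\langle\sum_{i\ne j}\delta(\theta_i-\theta_j-\theta)\rangle$ satisfies, uniformly in $\theta$,*
$$2\pi\rho^{(2)}(\theta)/N^2\to\int\overline{|\psi(\cdot+\theta)|^2|\psi|^2}\,dP .$$

*(ii) $E(L)/N\to e(\ell)$.*

In the ground state, therefore, $|\psi|$ is almost surely a minimizer.

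**Lemma 1.** *Minimizers exist and are smooth and positive. They are bounded in $H^1$ locally uniformly in $(a,b)$, and their limits are minimizers. Nonconstant ones have least period $2\pi$. For almost every $(a,b)$ the minimizer is unique up to rotation.*

*Proof.* The Gagliardo–Nirenberg inequality gives the bounds and compactness. A minimizer solves $-\frac12u''+au^3-bu^2=\mu u$, so a zero would be double and force $u\equiv0$. A profile of period $2\pi/k$ loses kinetic energy when stretched by $k$.

The minimum is concave in $(a,b)$, hence differentiable almost everywhere. At such a point all minimizers share $\overline{u^3}$ and $\overline{u^4}$. They then share $\overline{u'^2}$, $\mu$, and the constant $C_0$ in $u'^2=au^4-\frac{4b}3u^3-2\mu u^2-C_0$. For $a>0$ this quartic is positive on at most one bounded interval between consecutive roots, which fixes $u$ up to rotation. ∎

## III. Transition from a homogeneous to a localized state

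**Theorem 1.** *There is a concave function $b_c(a)$ with the following property. For $b<b_c$ the ground-state function $\rho^{(2)}/N^2$ tends to a constant. For $b>b_c$ each of its limits has a strict maximum at $\theta=0$. Let*
$$a_t=\frac{1+\sqrt{57}}8\approx1.069 .$$

*(i) For $a\le a_t$, $b_c=2a+\frac12$. The transition is continuous: minimizers tend to $1$ as $b\downarrow b_c$.*

*(ii) For $a>a_t$, $\frac32a\le b_c<2a+\frac12$. The transition is of first order: minimizers stay a positive distance from $1$ as $b\downarrow b_c$. Moreover $b_c/a\to\frac32$ as $a\to\infty$.*

*Proof.* Put $D(u)=\mathcal E(u)-\mathcal E(1)$. For nonconstant $u$ we have $\overline{u^3}>1$, so $D(u)$ decreases in $b$ and vanishes at a value affine in $a$. Let $b_c$ be the infimum of these values. It is concave, and Proposition 1 and Lemma 1 give the statements on $\rho^{(2)}$.

The normalization of $u$ gives
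$$D=\tfrac12\overline{u'^2}+\overline{(u-1)^2\big[\tfrac a2(u+1)^2-\tfrac b3(2u+1)\big]}.\tag{3}$$
The bracket is nonnegative for $b\le\frac32a$, so $b_c\ge\frac32a$. For $b/a>\frac32$ it is negative at $u=0$. A fixed profile that vanishes on a short arc and is nearly constant elsewhere then has $D<0$ for large $a$. Hence $b_c/a\to\frac32$.

Write $u=1-t+v$ with $\bar v=0$, and set $s=\overline{v^2}=t(2-t)$. As $u\to1$ uniformly, Eq. (3) gives
$$D\ge\big(2a+\tfrac12-b+o(1)\big)s,\tag{4}$$
with equality for $v\propto\cos\theta$. Thus $b_c\le2a+\frac12$.

On the line $b=2a+\frac12$, expanding the powers of $u$ gives exactly
$$D=\tfrac12(\overline{v'^2}-s)+\kappa\overline{v^3}+\tfrac a2\big(\overline{v^4}-\tfrac32s^2\big)+\big(\tfrac38-\tfrac a4\big)s^2+\tfrac b{12}t^3(20-9t),\tag{5}$$
where $\kappa=\kappa_0-2at$ and $\kappa_0=(2a-1)/3$. For $v=A\cos\theta-\frac12\kappa_0A^2\cos2\theta$ we get $D=\lambda s^2+O(s^3)$, with
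$$\lambda=\tfrac38-\tfrac a4-\tfrac34\kappa_0^2=\frac{7+2a-8a^2}{24}.$$
This is negative for $a>a_t$, so there $b_c<2a+\frac12$. By Eq. (4), no nonconstant minimizer lies near $1$ when $b$ is near $b_c$. This proves (ii).

For (i) we need a global bound. Write $v=z+z^*$ with $z=\sum_{n\ge1}z_ne^{in\theta}$. Then
$$\overline{v^3}=6\operatorname{Re}\overline{z^2z^*},\qquad \overline{v^4}=6\overline{|z|^4}+8\operatorname{Re}\overline{z^3z^*},\qquad 6\overline{|z|^4}\ge\tfrac32s^2 .$$
Completing the square in each $|z_n|$ bounds the first three terms of Eq. (5) from below by
$$-\sum_{n\ge2}\frac{\big(3|\kappa|\,|(z^2)_n|+2a\,|(z^3)_n|\big)^2}{n^2-1}.$$
Let $X_n=\sum_{k+l=n}|z_kz_l|^2$ and $Y_n=\sum_{k+l+m=n}|z_kz_lz_m|^2$. Counting terms gives
$$|(z^2)_n|^2\le(n-1)X_n,\qquad |(z^3)_n|^2\le\tfrac12(n-1)(n-2)Y_n .$$
By Cauchy–Schwarz with weights $3$ and $n-2$, the $n$th fraction is at most $3\kappa^2X_n+2a^2Y_n$. Since $\sum X_n=s^2/4$ and $\sum Y_n=s^3/8$,
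$$D\ge s^2\Big[\lambda+a\big(\tfrac32a-1\big)t-\tfrac{11}4a^2t^2\Big]+\tfrac b{12}t^3(20-9t).\tag{6}$$

At $a=0$ this is positive for every nonconstant $u$. At $a=a_t$ we have $\lambda=0$, and Eq. (6) gives
$$D/t^3\ge0.219\,(20-9t)-(2-t)^2(3.15\,t-0.64).$$
On $0\le t\le0.6$ the first term exceeds $3.19$, while the subtracted term increases to $2.45$. So $D>0$ there.

For $t>0.6$, Hölder's inequality gives $y=(\overline{u^4})^{1/2}\ge1/\bar u>2.5$ and $\overline{u^3}\le y$. Then $D\ge(y-1)[\frac a2(y+1)-\frac{2b}3]>0$, because $1.75a>1.87$ and $2b/3<1.76$.

Since $D$ is affine along the line, it is positive on the whole segment $0\le a\le a_t$. Thus $1$ is the only minimizer at $b=2a+\frac12$, and Lemma 1 gives (i). ∎

The transitions studied in Ref. [4] have $a<a_t$. For orientation, along the ray $g_{AB}=-0.9g$ used there, the tricritical values of $(a,b)$ correspond to $N\approx70$.

## IV. Rotational spectra

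Let $f=f(u)=1/\overline{u^{-2}}$ be Leggett's fraction. It is zero if $u$ has a zero.

**Theorem 2.** *As $L/N\to\ell$, the energy $E(L)/N$ tends to*
$$e(\ell)=\frac{\ell^2}2+\inf_{u,\ q\in\frac12\mathbb Z}\left[\mathcal E(u)+\frac{f\,(\ell-q)^2}{2(1-f)}+\frac{f\,\nu_q}8\right].\tag{7}$$
*Here $\nu_q=0$ for integer $q$ and $\nu_q=1$ otherwise, and $u$ runs over positive nonconstant profiles.*

*(i) For $b<b_c$ there is a cusp at the origin:*
$$e(\ell)=e(0)+|\ell|\sqrt{a+\tfrac14-\tfrac b2}+o(\ell).$$

*(ii) For $b\le\frac32a$,*
$$e(\tfrac12+\delta)=e(0)+\tfrac14+\tfrac\delta2+|\delta|\sqrt{a-\tfrac b2}+o(\delta).$$
*Thus $\ell=\frac12$ is a strict local minimum if also $a-\frac b2>\frac14$. A single order parameter, $\psi_A=\psi_B$, gives a strictly higher energy at $\ell=\frac12$.*

*Proof.* If $u=|\psi|>0$, write $\psi_{A,B}=ue^{i(\varphi\pm\vartheta)}/\sqrt2$. Single-valuedness requires $\overline{\varphi'}=q\in\frac12\mathbb Z$ and $\overline{\vartheta'}\in q+\mathbb Z$. By Cauchy–Schwarz, the minimum of $\overline{u^2\vartheta'^2}$ is $f\nu_q/4$.

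The constraint $\overline{u^2\varphi'}=\ell$ implies $q-\ell=\overline{u^2(\varphi'-\ell)(u^{-2}-1)}$. So the minimum of $\overline{u^2\varphi'^2}$ is $\ell^2+f(\ell-q)^2/(1-f)$.

If $u$ has a zero, then $\mathcal E(\psi)\ge\mathcal E(u)+\ell^2/2$. Positive approximations to $u$ approach this value, since their $f$ tends to zero. The case $u=1$, which forces $\ell=q$, is also a limit of nonconstant profiles. This proves Eq. (7).

For $|\ell|\le\frac14$ the choice $q=0$ is optimal, and
$$e(\ell)=\inf_u\Big[\mathcal E(u)+\frac{\ell^2}{2(1-f)}\Big].\tag{8}$$
If $b<b_c$, near-optimal profiles tend to $1$ as $\ell\to0$, and $1-f=(4+o(1))s$. Using Eq. (4) and minimizing over $s$ gives (i).

For $b\le\frac32a$, Eq. (3) and the inequality $k^2\ge k$ for integers give $\mathcal E(\psi)\ge\mathcal E(1)+p/2$. Equality requires $|\psi|=1$ and only the Fourier modes $0$ and $1$. At $p=\frac12$ this forces $\psi=(1,e^{i\theta})/\sqrt2$, up to phases and species exchange. By compactness the infimum over $\psi_A=\psi_B$ is strictly larger, and near-optimal states for $\ell\to\frac12$ have $q=\frac12$ and $u\to1$. Minimizing $(2a-b)s+\delta^2/8s$ in Eq. (7) gives (ii). ∎

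The slope in (i) is the eGP phonon energy, as found in Ref. [5]. Part (ii) is the large-$N$ counterpart of the shallow minimum at $L=N/2$ seen in Ref. [4].

The lowest rotational levels lie far below the $o(N)$ accuracy of Theorem 2. An exact inequality nevertheless determines them. Put $\Delta(L)=E(L)-E_0$.

**Theorem 3.** *For all $N$, all couplings and all integers $n\ge1$,*
$$\Delta(nL)\le n^2\Delta(L).\tag{9}$$
*Now let $0\ne L=o(N)$. If $b<b_c$, then $N\Delta(L)/L^2\to\infty$. If $b>b_c$ and the minimizer $u$ is unique up to rotation, as it is for almost every $(a,b)$, then*
$$\Delta(L)=\frac{L^2}{2N\,[1-f(u)]}\,(1+o(1)).\tag{10}$$

*Proof.* Write the lowest state at $L$ as $|\Psi|e^{i\Theta}$. Then $\Delta(L)$ is the sum of two nonnegative terms: the excess energy of $|\Psi|$, and $\frac12\langle|\nabla\Theta|^2\rangle$. The state $|\Psi|e^{in\Theta}$ belongs to $H^1$, because $z\mapsto z^n/|z|^{n-1}$ is Lipschitz. It has angular momentum $nL$, and only the second term changes, by a factor $n^2$. This proves Eq. (9).

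Fix a small $\ell>0$ and take $n=\lfloor\ell N/|L|\rfloor$. Then
$$\liminf N\Delta(L)/L^2\ge[e(\ell)-e(0)]/\ell^2 .$$
Let $\ell\to0$. For $b<b_c$ the right side diverges by Theorem 2(i). For $b>b_c$, near-optimal profiles in Eq. (8) converge to rotations of $u$, so it tends to $1/[2(1-f)]$.

For the upper bound, define a periodic $h$ by $h'=1-f/u^2$ and $\overline{u^2h}=0$. Then $\overline{u^2h'}=\overline{u^2h'^2}=1-f$.

Let $d$ be the Wasserstein-1 distance from $\rho/N$ to the set of rotations of $u^2d\theta/2\pi$. It satisfies $|\nabla d|^2\le1/N$. For small $d$ the nearest rotation angle is determined up to a small error, since $u$ has least period $2\pi$. By the implicit function theorem, $\sum_jh(\theta_j-X)=0$ has a unique solution $X$ near that angle. This $X$ rotates with the atoms, and as $d\to0$,
$$|\nabla X|^2=\frac{\sum_jh'(\theta_j-X)^2}{\big(\sum_jh'(\theta_j-X)\big)^2}=\frac{1+o(1)}{N(1-f)} .$$

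Use the trial state $\chi(d)e^{iLX}\Psi_0$ in Eq. (2), where $\chi$ is a cutoff equal to one near $0$. By Proposition 1, $d\to0$ in probability. Hence $\langle\chi^2\rangle_0\to1$ and $\langle|\nabla\chi|^2\rangle_0=o(1/N)$. Letting $N\to\infty$ and then shrinking the support of $\chi$ gives Eq. (10). ∎

Since $u>0$, the moment of inertia $N(1-f)$ is strictly below the rigid-body value $N$ used in Ref. [4]. The ratio $1-f$ tends to zero at the continuous transition.

## V. Amplitude mode

Let $\Gamma_N(b)$ be the lowest excitation energy among $L=0$ states that are even under reflection and under species exchange. This is the sector of the Higgs-like mode of Ref. [4].

**Theorem 4.** *For every $a\ge0$ there are $b_N\to b_c(a)$ with $\Gamma_N(b_N)\to0$. More precisely:*

*(i) If $a\le a_t$ and $\delta>0$ is small, then $\limsup_N\min_{|b-b_c|\le\delta}\Gamma_N(b)\le C\sqrt\delta$.*

*(ii) If $a>a_t$, then $\Gamma_N(b_N)\le e^{-cN}$ for large $N$.*

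*Proof of (i).* The Hamiltonian is affine in $x=b^{2/3}$. Let dots denote $x$-derivatives and $R$ the reduced resolvent in this sector. For a fixed $Q$, chosen below, set
$$O=\frac1N\sum_{k=1}^Q\Big|\sum_je^{ik\theta_j}\Big|^2,\qquad m=\langle O\rangle_0 .$$
Then $|\nabla O|^2\le C_QO$. Perturbation theory gives
$$\dot m=-2\langle O\Psi_0,R\dot H\Psi_0\rangle,\qquad\ddot E_0=-2\langle\dot H\Psi_0,R\dot H\Psi_0\rangle .$$
We have $R\le\Gamma_N^{-2}(H-E_0)$. Cauchy–Schwarz and Eq. (2) therefore give $\dot m^2\le C\,m\,|\ddot E_0|/\Gamma_N^2$. Integrating from $b_c-\delta$ to $b_c+\delta$, with endpoint values marked by $\mp$,
$$(\min\Gamma_N)^2\,\big(\sqrt{m_+}-\sqrt{m_-}\big)^2\le C\delta\,(\dot E_{0,-}-\dot E_{0,+}).\tag{11}$$

Choose $\delta$ so that $e(0)$ is differentiable in $b$ at $b_c+\delta$. This excludes only countably many values. All minimizers there have the same $y=\overline{u^3}-1$. By concavity, the right side of Eq. (11) is at most $CN\delta(\delta+y)$ for large $N$.

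The trial profile $v\propto\cos\theta$ gives $\min D\le-c\delta^2$ at $b_c+\delta$. Since $D\ge0$ at $b_c$, we also have $\min D\ge-\frac23\delta y$. Hence $y\ge c\delta$.

For a minimizer, $D\le0$ gives $\overline{u'^2}\le Cy$. Also
$$y=\tfrac12\overline{(u-1)^2(2u+1)}\le\tfrac12\overline{(u^2-1)^2}.$$
So $\|(u^2)'\|_2\le C\|u^2-1\|_2$. For a fixed large $Q$, the modes $|k|\le Q$ thus carry at least half of $\|u^2-1\|_2^2$. Proposition 1 gives $\liminf m_+/N\ge cy$ and $m_-/N\to0$. Equation (11) now gives (i), and a diagonal choice gives $b_N$.

*Proof of (ii).* We use an Agmon estimate [12]. Let $d$ be the Wasserstein-1 distance from $\rho/N$ to the uniform measure. By Eq. (4) and Lemma 1, there is $d_0>0$ such that for $b$ near $b_c$ no minimizer has $0<d\le6d_0$.

By Proposition 1, there is then $\eta>0$ such that all $L=0$ states supported in $d_0\le d\le5d_0$ have energy at least $E_0+\eta N$. This holds for large $N$, uniformly for $b$ near $b_c$.

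Let $\chi(d)$ be supported in that range and equal to one on $[2d_0,4d_0]$. Put $Y=\chi\exp[\sqrt\eta\,N(d_0-|d-3d_0|)_+]$. Equation (2) gives
$$\eta N\langle Y^2\rangle_0\le\tfrac12\eta N\langle Y^2\rangle_0+C/N .$$
So the event $|d-3d_0|\le d_0/2$ has probability at most $e^{-cN}$.

Let $h(d)$ rise linearly from $0$ to $1$ across this interval. Its mean is continuous in $b$. It tends to $0$ below $b_c$ and to $1$ just above. Hence it equals $\frac12$ at some $b_N\to b_c$. There its variance tends to $\frac14$, while $\langle|\nabla h|^2\rangle_0\le e^{-cN}$. The trial state $(h-\frac12)\Psi_0$ proves (ii). ∎

## VI. Summary and Outlook

The few-body crossover of Ref. [4] is the precursor of a phase transition of the Hamiltonian (1). The transition is continuous up to $(a,b)=\big((1+\sqrt{57})/8,\,(3+\sqrt{57})/4\big)$ and of first order beyond. The amplitude gap closes on both parts of the boundary. Equations (7) and (10) give the yrast line and the droplet's rotational levels.

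Apart from Eq. (9), the results are asymptotic, in a limit where $g_{AB}/g\to-1$. They give no error bars at $N=8$. We have not proved that $\Gamma_N$ stays positive away from $b_c$, or that the full spectrum converges to the Bogoliubov spectrum of the eGP equation. Both would require finer control of the energy than is obtained here.

## Appendix A: Lower bound

We prove Proposition 1(i). Write $g=g_-$ and $\mathcal T=N+\langle T\rangle$. Let $\rho(h)=\sum_jh(\theta_j)$ and $\sigma(h)=\sum_j\tau_jh(\theta_j)$. Errors are uniform over normalized $\Psi$ with $|\Psi|^2$ invariant under rotations.

### 1. Local densities

The square root of the distribution of $\theta_i-\theta_j$ has derivative bounded in $L^2$ by $\|\partial_i\Psi\|$. Hence
$$\|\rho^{(2)}\|_{H^1}\le CN\mathcal T,\qquad|\rho^{(2)}(\theta)-\rho^{(2)}(0)|\le C|\theta|^{1/2}N\mathcal T.\tag{A1}$$

Divide the ring into arcs $I$ of length $w\simeq N^{-3/10}$. Subdivide them by nodes of spacing $r\simeq N^{-2/5}$. Let $\eta_\alpha$ be the hat function of half-width $r$ and integral one at node $\alpha$, so that $r\sum_\alpha\eta_\alpha=1$. Define the step function $M$ on $I$ as the maximum of $\rho(\eta_\alpha)$ over the nodes of the closed arc.

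Rotation invariance gives
$$2\pi\langle\rho(h)^2\rangle=N\int h^2+\iint h(\theta)h(\theta')\rho^{(2)}(\theta-\theta').$$
Suppose $h$ is a difference of probability densities bounded by $1/r$ and supported in an arc of length $\xi$. By Eq. (A1), this expression is at most $C(N/r+\xi^{1/2}N\mathcal T)$.

Bound the maximum over an arc by a sum of squares, and use $w^{3/2}\ll r$ and $w/r^2\ll N$. For a hat $\eta^\xi$ of fixed width $\xi$,
$$\langle\|M-\rho*\eta^\xi\|_2^2\rangle\le(C\xi^{1/2}+o(1))N\mathcal T,\qquad\langle\|M\|_2^2\rangle\le CN\mathcal T.\tag{A2}$$

Put $\epsilon=1/\log N$. Take a smooth $\zeta$ supported in $[-1,1]$ with $\sum_{m\in\mathbb Z}\zeta(\cdot-m)^2=1$. Form the states $\Phi=\chi\Psi$, where $\chi=\prod_I\zeta(M_I/\epsilon N-m_I)$. The IMS localization formula splits $\langle H\rangle$ over these states, with an error
$$\sum_\chi|\nabla\chi|^2\le CNr^{-4}(\epsilon N)^{-2}=o(N).$$
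On the support of each $\Phi$, the constants $n_I=(m_I+1)\epsilon N\ge\epsilon N$ satisfy $M_I\le n_I\le M_I+2\epsilon N$.

For $h\ge0$ supported in $I$, insert $r\sum\eta_\alpha=1$ in $\rho(h)$. On each hat, bound $h$ by its mean plus its variation. This gives
$$\rho(h)\le n_I\Big(\int h+2r\operatorname{TV}h\Big),\tag{A3}$$
where TV is the total variation on the ring.

### 2. Completing the square

On each arc let $c_j$ and $s_j$ be the normalized cosines and sines with wave numbers $k_j=\pi j/w$. They satisfy $s_j'=k_jc_j$, and $s_j$ vanishes at the endpoints. We suppress the index $I$, and write $\sigma_j=\sigma(c_j)$. With $J=N^2$,
$$\langle V_-\rangle=\frac g2\sum_I\sum_{j=0}^J\langle\sigma_j^2-\rho(c_j^2)\rangle+o(\mathcal T).$$
To see this, reflect $\Psi$ evenly at the ends of $I$ in two variables. The expectation of $c_j(\theta_1)c_j(\theta_2)$ becomes a Fourier coefficient of the relative pair distribution. That distribution is in $H^1$ as in Eq. (A1), so the omitted terms total at most $CgJ^{-1/2}N\mathcal T$.

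Let $j_0=\lceil N^{1/100}\rceil$. For coefficients $-g/k_j<t_j<0$, chosen below, set
$$F=\sum_I\sum_{j_0<j\le J}t_j\sigma_js_j,\qquad F_i=\tau_i\sum_I\sum_{j_0<j\le J}t_j\big[\sigma_j-\tau_ic_j(\theta_i)\big]s_j(\theta_i).$$
The square bracket does not depend on $\theta_i$. Thus $F_i$ is continuous in $\theta_i$, and
$$\sum_i\partial_iF_i=\sum_{I,j} t_jk_j\big[\sigma_j^2-\rho(c_j^2)\big],\qquad|F_i-\tau_iF(\theta_i)|\le Cg\log N .$$
Integration by parts gives
$$2\langle T\rangle_\Phi=\sum_i\|(\partial_i+F_i)\Phi\|^2+\Big\langle\sum_i\big(\partial_iF_i-F_i^2\big)\Big\rangle_\Phi.\tag{A4}$$

A sine polynomial $S$ on $I$ with wave numbers at most $k$ obeys $\rho(S^2)\le n_I(1+4rk)\|S\|_2^2$, by Eq. (A3). Split $F$ into its part with $k_j\le\epsilon/r$ and at most $C/\epsilon$ dyadic blocks. Cauchy–Schwarz then gives
$$\sum_iF_i^2+\epsilon^2N\|F\|_2^2\le\sum_{I,j}n_IW_jt_j^2\sigma_j^2+o(N).$$
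Here $W_j=1+C\epsilon$ for $k_j\le\epsilon/r$, and $W_j=C\epsilon^{-3}rk_j$ otherwise. Equation (A3) also gives $\rho(c_j^2)\le n_IW_j$ in the first range, and $\rho(c_j^2)\le3n_I$ for all $j$.

Choose $t_j$ as the negative root of
$$n_IW_jt_j^2=g+t_jk_j=:\gamma_j .$$
All terms $\sigma_j^2$ with $j>j_0$ then cancel in the lower bound for $T+V_-$. Those with $j\le j_0$ are nonnegative. The remaining cost is $\frac12\sum\gamma_j\rho(c_j^2)$, with $\gamma_j=g$ for $j\le j_0$. It has three parts.

- For $j>j_0$ and $k_j\le\epsilon/r$, we have $\frac12\gamma_jn_IW_j=\beta(k_j,gn_IW_j)$, where
$$\beta(k,G)=\tfrac12\Big[\tfrac{k^2}2+G-k\sqrt{\tfrac{k^2}4+G}\Big],\qquad\int_0^\infty\beta\,dk=\tfrac23G^{3/2}.$$
Since $\beta$ decreases in $k$, these modes cost at most $\frac{2w}{3\pi}(1+C\epsilon)(gn_I)^{3/2}$ per arc.
- The modes $j\le j_0$ cost at most $Cj_0gw^{-1}(N\mathcal T)^{1/2}=o(\mathcal T)$ in total, by Eq. (A2).
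- For $k_j>\epsilon/r$, use $\gamma_j\le n_IW_jg^2/k_j^2$. The total cost is at most $C\epsilon^{-4}rg^2N\mathcal T=o(\mathcal T)$.

### 3. Kinetic energy at long wavelengths

Let $\Pi_i$ project atom $i$ onto momenta $|m|\le Q$, with $Q$ fixed. Then
$$\|(\partial_i+F_i)\Phi\|^2\ge\|\Pi_i\partial_i\Phi\|^2-2|\langle\Pi_i\partial_i\Phi,F_i\Phi\rangle| .$$
Fix the other coordinates and put $h=(\Pi_i\partial_i\Phi)^*\Phi$. With norms taken in $\theta_i$, we have $\|h\|_{H^1}\le C_Q\|\Phi\|_2\|\Phi\|_{H^1}$.

Integration by parts gives $|\int s_jh|\le Cw^{1/2}\|h\|_{H^1}/j$. Therefore
$$\Big|\int F_ih\,d\theta_i\Big|\le Cj_0^{-1/2}\|F_i\|_2\|h\|_{H^1}.$$
Also $\|F_i\|_2\le\|F\|_2+1$ for every position of atom $i$. Summed over $i$ and $\Phi$, the cross terms are thus at most
$$C_Qj_0^{-1/2}\Big(\mathcal T+N\sum_\Phi\langle\|F\|_2^2\rangle_\Phi\Big).$$
The retained term $\epsilon^2N\|F\|_2^2$ absorbs the second part, since $j_0^{-1/2}\ll\epsilon^2$.

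Define the mixed state $\Omega=\sum_\Phi|\Phi\rangle\langle\Phi|$ and the operator $T_Q=-\frac12\sum_i\Pi_i\partial_i^2$. We have shown that
$$\langle T+V_-\rangle\ge\operatorname{Tr}T_Q\Omega+\frac g{2w}\sum_I\langle\sigma(1_I)^2\rangle-\frac{2g^{3/2}}{3\pi}\Big\langle\int M^{3/2}\Big\rangle-o(\mathcal T).\tag{A5}$$
By Eq. (A2), the term containing $M$ is at most $CN^{1/4}\mathcal T^{3/4}$ in size. Apply Eq. (A5) with $2g$ in place of $g$, and use $H\ge\frac12T+\frac12(T+2V_-)$. This gives
$$\langle H\rangle\ge\tfrac14\langle T\rangle-CN.\tag{A6}$$

### 4. Passage to the limit

If $\langle H\rangle\le CN$, then $\mathcal T\le CN$ and $\operatorname{Tr}T\Omega\le CN$. Regard $\Omega$ as a state of $N$ bosons with a two-valued spin. It has the same position distribution as $\Psi$, and its normalized one-body density matrices are precompact in trace norm.

Under this condition the quantum de Finetti theorem [13] states that, along a subsequence, every $k$-body density matrix converges in trace norm to $\int|\psi^{\otimes k}\rangle\langle\psi^{\otimes k}|\,dP$. Here $P$ is a probability measure on normalized $\psi$. In particular, averages of bounded one-body observables converge in law.

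Equation (A1) upgrades the convergence of $\rho^{(2)}/N^2$ to uniform convergence. This also gives the quartic term, because $\langle V_+\rangle=\frac12g_+\rho^{(2)}(0)$. Equation (A2) replaces $M$ by $\rho*\eta^\xi$, and Jensen's inequality bounds the limit by the cubic term. Letting $\xi\to0$ and $Q\to\infty$ in Eq. (A5) gives $\liminf\langle H\rangle/N\ge\int\mathcal E\,dP$.

Two constraints remain. First, Eq. (A5) gives $w^{-1}\sum_I\langle\sigma(1_I)^2\rangle\le CN/g=o(N^2)$. Hence $\sigma(h)/N\to0$ for Lipschitz $h$, and $|\psi_A|=|\psi_B|$ almost surely.

Second, the total angular momentum $\hat L$ obeys
$$\operatorname{Tr}(\hat L-L)^2\Omega\le N\Big\langle\sum_\chi|\nabla\chi|^2\Big\rangle=o(N^2).$$
Its part $\hat L_Q$ from $|m|\le Q$ commutes with $\hat L$ and $T$, and $|\hat L-\hat L_Q|\le2T/Q$. Letting $N\to\infty$ and then $Q\to\infty$ gives $p(\psi)=\ell$ almost surely. ∎

## Appendix B: Trial states

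By the proof of Eq. (7), it suffices to treat $\psi_{A,B}=ue^{i\varphi_{A,B}}/\sqrt2$ with smooth phases, $p(\psi)=\ell$, and smooth $u>0$. By approximation and rotation we may assume $\overline{u^2e^{i\theta}}>0$. We keep the notation of Appendix A.

### 1. A Gaussian state

Following Ref. [9], introduce the fields $\hat a_\pm=(\hat a_A\pm\hat a_B)/\sqrt2$. Put $\hat a_+$ in a coherent state of amplitude $\sqrt{n'}\,u$, with $n'=(N-N^{3/4})/2\pi$. Squeeze the modes $s_j$, $1\le j\le J$, of $\hat a_-$ on each arc, with occupations
$$m_j=\frac{k_j^2/2+G_I}{2\omega_j}-\frac12,\qquad\omega_j=k_j\sqrt{k_j^2/4+G_I},\qquad G_I=gn'\min_Iu^2 .$$
Take their anomalous averages to be $-\sqrt{m_j(m_j+1)}=-G_I/2\omega_j$.

In $T+V_-$, each mode contributes
$$\tfrac12k_j^2m_j+gn'\Big(\int u^2s_j^2\Big)\Big(m_j-\sqrt{m_j(m_j+1)}\Big)\le-\beta(k_j,G_I).$$
The normal and anomalous densities of $\hat a_-$ are $O(N^{1/3}\log N)$, so by Wick's theorem they change $\langle V_+\rangle$ by $o(N)$. Summing over modes gives $\langle H\rangle\le N\mathcal E(u)+o(N)$.

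After the coherent shift, $\rho(h)$ and $\sigma(h)$ each consist of a constant, a linear term and a one-body operator. The linear term has variance $O(N)$; for $\sigma$ it is the squeezed quadrature. The one-body operator is bounded by a multiple of the number of quanta, whose $k$th moment is $O((N^{1/3}\log N)^k)$. Consequently $\langle\sigma(h)^2\rangle=O(N)$, and the $k$th central moments of $\rho(h)$ and $\sigma(h)$ are $O((N^{2/3}\log N)^k)$.

### 2. Fixing the atom numbers

Measure $N_A$ and $N_B$, which leaves $\langle H\rangle$ unchanged. The probability that either exceeds $N/2$ decays faster than every power of $N$. Since $H\ge-C(N_A+N_B)^3$, discarding these outcomes raises the energy by at most $o(1)$.

In the other outcomes, add the missing atoms as independent, distinguishable particles in the orbital $u$. This costs $O(N^{3/4})$ in $T+V_+$. In $V_-$ it costs at most $Cg\langle\sigma(1)^2+\sigma(u^2)^2\rangle=O(N^{2/3})$.

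Average the resulting position distribution over rotations and over permutations within each species. Let $A$ be its square root. By convexity of the kinetic energy, $A$ is a bosonic $L=0$ state with energy at most $N\mathcal E(u)+o(N)$. In probability, the densities of both species approach a common rotation of $u^2$.

### 3. Fixing the angular momentum

Let $Z=N^{-1}\sum_je^{i\theta_j}$ and $X=\arg Z$. Multiply $A$ by a cutoff in $|Z|$ that vanishes near zero and equals one near $\overline{u^2e^{i\theta}}$. By the IMS formula and Eq. (A6), this costs $o(N)$. Then multiply by $e^{i\Theta}$, where
$$\Theta=LX+\sum_j\varphi_{\tau_j}(\theta_j-X)$$
and $\varphi_{\pm1}=\varphi_{A,B}$. The resulting state has angular momentum exactly $L$. Moreover
$$\partial_j\Theta=\varphi'_{\tau_j}(\theta_j-X)+\Big[L-\sum_i\varphi'_{\tau_i}(\theta_i-X)\Big]\partial_jX .$$
Here $\partial_jX=O(1/N)$. The square bracket is $O(N)$, and it is $o(N)$ in probability because $p(\psi)=\ell$. The phase therefore adds
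$$\tfrac N4\,\overline{u^2(\varphi_A'^2+\varphi_B'^2)}+o(N)$$
to the energy. Thus $\limsup E(L)/N\le\mathcal E(\psi)$. Together with Appendix A, this proves Proposition 1(ii). ∎
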